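\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Sph{\mathbb{S}}
\DeclareMathOperator{\curl}{curl}

\title{Turing complete Euler flows on the round sphere and the flat torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can an ideal fluid compute without help from the geometry of its container? The Turing complete steady Euler flows constructed so far on compact $3$-manifolds solve the equations for a metric designed for the purpose. In this article we construct such flows on the round $\Sph^3$ and on the flat $\T^3$, answering a question of Cardona, Miranda and Peralta-Salas. They are eigenfields of the curl operator, made of three explicit modes with computable coefficients. The initial points are rational and given by a closed formula, and halting is detected by one fixed open set. More generally, by tuning a single phase we can prescribe independently the entire symbolic itineraries of infinitely many of these points.
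\end{abstract}

\maketitle

\section{Introduction}

A fluid at equilibrium is described by a vector field that does not change with time. One might hope that, knowing this field to any desired accuracy, we could tell whether a given particle will ever visit a given region. Moore~\cite{Mo} asked whether hydrodynamics is instead rich enough to perform computations, in which case no algorithm could do so. The question gained new weight when Tao~\cite{T1,T2} proposed computation as a possible route to singularity formation in fluids.

Cardona, Miranda, Peralta-Salas and Presas~\cite{CMPP} constructed a Turing complete steady Euler flow on $\Sph^3$. Their flow is a Reeb field, and the metric for which it solves the Euler equations is built afterwards; it is round only outside a solid torus, and the computation takes place inside that solid torus. The freedom to choose the metric is also essential in the later constructions of time-dependent Euler flows~\cite{CMP1}, of steady Navier--Stokes flows~\cite{DGMP} and of Reeb flows that evaluate computable functions~\cite{CGM}. Recent constructions on the flat torus~\cite{OAI} use instead the freedom to choose an external force, which depends on the machine and its input.

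Much less is known when the metric is prescribed and there is no force. Cardona, Miranda and Peralta-Salas~\cite{CMP2} found a Turing complete Beltrami field in Euclidean space, which has infinite energy and computes on a non-compact set. On the flat torus they could simulate only tape-bounded machines, with a field that depends on the bound. Similarly, the universal Beltrami fields of Berger, Florio and Peralta-Salas~\cite{BFP} live in $\R^3$, and what is transferred to $\T^3$ and $\Sph^3$ are phenomena of finite codimension. The obstacle is rigidity: on a compact manifold the Beltrami fields with a given constant factor form a finite dimensional space, whereas a universal machine imposes infinitely many conditions. Whether the round $\Sph^3$ or the flat $\T^3$ carries a Turing complete stationary Euler flow is Open Problem~3 in~\cite{CMP3}.

In this article we answer this question affirmatively on both manifolds (Theorem~\ref{thm:main}). Our flows satisfy $\curl X=8X$ on $\Sph^3$ and $\curl X=3X$ on $\T^3$, and their coefficients are computable. The input number $n$ is represented by a rational point $p_n$, which on the torus is simply $(0,0,2^{-(n^2)!})$, and halting corresponds to visiting an explicit open set that never changes. This follows from a stronger statement (Theorem~\ref{thm:program}). There is one Beltrami field such that, given \emph{any} binary sequences, one for each large $n$, some isometric copy of the field makes every $p_n$ follow its own sequence as an itinerary. The isometry is computable from the sequences. In particular, the particles can spell out computations step by step.

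The field has an invariant torus containing a parabolic closed orbit. A particle close to the torus passes this orbit again and again, and the closer it is, the more strongly each passage magnifies its position. Steering one particle for one round costs a bounded number of binary digits of the parameter, after which that particle needs no attention for a long block of digits. We arrange for infinitely many particles to take turns. The analysis of the passages is in the tradition of the symbolic dynamics of the Sitnikov problem~\cite{Mos}, and the steering comes from the Mather invariant of the parabolic orbit~\cite{Y}. An invariant surface of a Beltrami field was already used in~\cite{CMP2}. Tuning a computable parameter to produce undecidability is an idea of Braverman and Yampolsky~\cite{BY}, and Rojas and Yampolsky~\cite{RY} have used it to write any recursively enumerable set into the critical orbit of a logistic map.

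As in~\cite{CMP2} and~\cite{RY}, the system is built from the runs of the machine, which here are stored in the digits of one computable number. We do not obtain a conjugacy with a generalized shift, as in~\cite{CMPP}, or a field with rational coefficients. We return to this point in Section~\ref{S:main}.

\section{Euler equations and Beltrami fields}\label{S:fields}

A vector field $X$ on an oriented Riemannian $3$-manifold is a steady Euler flow if $\nabla_XX=-\nabla p$ and $\operatorname{div}X=0$ for some function $p$. Every \emph{Beltrami field}, by which we mean a solution of $\curl X=\lambda X$ with a constant $\lambda\neq0$, is a steady Euler flow with $p=-\frac12|X|^2$, see~\cite{AK}. The goal of this section is to write down the fields, points and sets that we shall use.

Throughout, $M$ is either the flat torus $\T^3=(\R/2\pi\Z)^3$, with coordinates $(\phi_1,\phi_2,t)$, or the unit sphere $\Sph^3\subset\mathbb C^2$, parametrized outside two circles by
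\[
(z_1,z_2)=\Big(\sqrt{\tfrac{1+t}2}\,e^{i\phi_1},\sqrt{\tfrac{1-t}2}\,e^{i\phi_2}\Big),\qquad -1<t<1 .
\]
We set $(\alpha,\beta)=(\phi_1,\phi_2)$ on $\T^3$ and $(\alpha,\beta)=(\phi_1+\phi_2,\phi_1-\phi_2)$ on $\Sph^3$. In both cases the volume form is a constant multiple of $dt\wedge d\alpha\wedge d\beta$, which we take as the orientation. The maps
\[
\Phi_s(\alpha,\beta,t)=(\alpha+s,\beta,t),\qquad R(\alpha,\beta,t)=(\alpha,-\beta,-t)
\]
are orientation-preserving isometries. Let $\Sigma$ be the torus $\{t=0\}$, and put $x=\alpha+2\beta$, $y=\alpha-2\beta$. These angles are well defined modulo $2\pi$, and
\begin{equation}\label{eq:phi2}
\phi_2=\tfrac14(x-y)\ \text{ on }\T^3,\qquad \phi_2=\tfrac18(x+3y)\ \text{ on }\Sph^3 .
\end{equation}

\begin{lemma}\label{lem:modes}
Let $\lambda=3$ on $\T^3$ and $\lambda=8$ on $\Sph^3$. There are explicit solutions $X_0,X_+,X_-$ of $\curl X=\lambda X$, whose components are $2\pi$-periodic in $x$ and $y$, such that on $\Sigma$
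\[
X_0=\partial_\alpha,\qquad X_+=\cos x\,(\partial_\alpha+2\partial_\beta),\qquad X_-=\cos y\,(\partial_\alpha-2\partial_\beta).
\]
Moreover, the function $dy(5X_0-X_-)$ has positive $t$-derivative along $\{y=t=0\}$.
\end{lemma}

\begin{proof}
We define $X_0$ and $X_+$, with $R_*X_0=X_0$, and set $X_-=R_*X_+$. Since $R$ exchanges $x$ and $y$, the last claim says that $dx(5X_0-X_+)$ has negative $t$-derivative along $\{x=t=0\}$.

On $\T^3$ we take $X_0=\cos3t\,\partial_\alpha-\sin 3t\,\partial_\beta$ and
\[
X_+=\cos x\big[(\cos2t+3\sin2t)\partial_\alpha+(2\cos2t-\tfrac32\sin2t)\partial_\beta\big]+\tfrac52\sin x\sin2t\,\partial_t .
\]
The equation is checked directly, and the derivative in question is $-30$.

On $\Sph^3$ the metric is $\frac14\big(\frac{dt^2}{1-t^2}+d\alpha^2+d\beta^2+2t\,d\alpha\,d\beta\big)$. For $\psi=k\alpha+l\beta$ and functions $u,v,\chi$ of $t$, the field
\[
\frac{\cos\psi}{1-t^2}\big[(u-tv)\partial_\alpha+(v-tu)\partial_\beta\big]-\chi\sin\psi\,\partial_t
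\]
satisfies $\curl X=8X$ if
\[
4\chi=kv-lu,\qquad (1-t^2)u'=4(v-tu)-k\chi,\qquad (1-t^2)v'=-4(u-tv)-l\chi .
\]
With $c(t)=(1-t)^{1/2}(1+t)^{3/2}$, two solutions are
\begin{align*}
X_0:&\quad (k,l)=(0,0),&& u=\tfrac13(35t^4-30t^2+3),&& v=\tfrac13(20t^3-12t),&&\chi=0,\\
X_+:&\quad (k,l)=(1,2),&& u=c\,(1+7t-14t^2),&& v=c\,(2-6t),&&\chi=c\,(7t^2-5t).
\end{align*}
The squared norm of the field is $\frac14[(u^2+v^2-2tuv)\cos^2\psi+\chi^2\sin^2\psi]/(1-t^2)$, which is bounded in both cases. A bounded solution of this first order system outside two circles is a distributional solution on $\Sph^3$, so both fields are smooth eigenfields. At $x=t=0$ the $t$-derivatives of $dx(X_0)$ and $dx(X_+)$ are $-10$ and $-4$, and the derivative in question is $-46$.
\end{proof}

Our flows will be the isometric copies $(\Phi_s)_*X$ of
\begin{equation}\label{eq:X}
X=5X_0-bX_-+\varepsilon X_+ ,
\end{equation}
for suitable constants $b$ close to $1$ and $\varepsilon$ close to $0$. They are trigonometric polynomials on $\T^3$ and, like all eigenfields of curl, restrictions of polynomial fields on $\Sph^3$.

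The particles will be observed by means of the annulus and the open set
\[
S=\{|t|<\tfrac12,\ y=\pi\},\qquad U=\{|t|<\tfrac12,\ |y-\pi|<\tfrac12,\ \sin\phi_2<0\},
\]
where $y$ is taken modulo $2\pi$.

\begin{defi}
Suppose that a forward trajectory stays in $\{|t|<\frac12\}$ and crosses $S$ infinitely often, always transversally and with $\sin\phi_2\ne0$. Its \emph{itinerary} is the sequence whose $j$-th term is $0$ or $1$ according as $\sin\phi_2$ is positive or negative at the $j$-th crossing.
\end{defi}

Finally, for $n\geq2$ and $h=2^{-(n^2)!}$ we define the rational points
\begin{equation}\label{eq:pn}
p_n=(0,0,h)\in\T^3,\qquad
p_n=\Big(\frac{-1+i}2\cdot\frac{1+2h-h^2}{1+h^2},\ \frac{1+i}2\cdot\frac{1-2h-h^2}{1+h^2}\Big)\in\Sph^3 .
\end{equation}
Their coordinates are $(x,y,t)=(x_0,0,t_n)$, where $x_0=0$ on $\T^3$, $x_0=2\pi$ on $\Sph^3$, and $t_n\in[h,4h]$ is rational.

\section{A parabolic orbit on the invariant torus}\label{S:torus}

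From now on we regard $x,y$ as real variables, that is, we pass to the universal cover of a neighborhood of $\Sigma$. The field~\eqref{eq:X} is tangent to $\Sigma$, where $\dot x>0$ and its orbits solve
\begin{equation}\label{eq:F}
\frac{dy}{dx}=\frac{5-5b\cos y-3\varepsilon\cos x}{5+3b\cos y+5\varepsilon\cos x}.
\end{equation}
For $(b,\varepsilon)=(1,0)$ the right hand side is
\[
a_0(y)=\frac{5(1-\cos y)}{5+3\cos y}=\frac5{16}y^2+O(y^4).
\]
The goal of this section is to choose $b$ and $\varepsilon$ so that the parabolic orbit $y=0$ survives and acquires a nontrivial Mather invariant.

\begin{lemma}\label{lem:parabolic}
For small $\varepsilon$ there is $b=b(\varepsilon)$ such that~\eqref{eq:F} has a $2\pi$-periodic solution $\gamma$ with multiplier $1$, and every solution between $\gamma$ and $\gamma+2\pi$ is asymptotic to $\gamma$ as $x\to-\infty$ and to $\gamma+2\pi$ as $x\to+\infty$. Both $b$ and $\gamma$ are analytic in $\varepsilon$, and $b=1$, $\gamma=0$ for $\varepsilon=0$.
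\end{lemma}

\begin{proof}
Let $D(y,b,\varepsilon)$ be the increment over $0\le x\le2\pi$ of the solution starting at $y$. At $(0,1,0)$ we have $D=D_y=0$, $D_{yy}=5\pi/4$ and $D_b=-5\pi/4$. The implicit function theorem solves $D=D_y=0$ for $(y,b)$. For small $\varepsilon$, the function $D(\cdot,b(\varepsilon),\varepsilon)$ is positive except at this double zero and its translates, by convexity near them and by continuity elsewhere.
\end{proof}

We always take $b=b(\varepsilon)$. An analytic coordinate $Y=Y(x,y)$ near $\gamma$, periodic in $x$, increasing in $y$ and vanishing on $\gamma$, is \emph{adapted} if~\eqref{eq:F} becomes
\[
\frac{dY}{dx}=a(Y)+O(Y^4),\qquad a(Y)=cY^2+O(Y^3),\quad c>0 .
\]
Fix a primitive $A$ of $1/a$ on one side of $\gamma$ and put $\xi=x-A(Y)$. Then $d\xi/dY$ is bounded, together with its $\xi$-derivative. So the solutions on that side are parametrized by the limit of $\xi$ as $Y\to0$, which we call their \emph{phase}.

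Up to an additive constant, the phase does not depend on the adapted coordinate. Indeed, let $y_1,y_2$ be solutions with phases $\xi_1,\xi_2$. Since $A(Y)\sim-1/(cY)$, the mean value theorem gives
\[
\frac{y_2(2\pi k)-y_1(2\pi k)}{y_1(2\pi k+2\pi)-y_1(2\pi k)}\longrightarrow\frac{\xi_1-\xi_2}{2\pi}
\]
as the integer $k$ tends to infinity in the direction in which the solutions approach $\gamma$.

A solution between $\gamma$ and $\gamma+2\pi$ has an outgoing phase $\xi$ at $\gamma$ and an incoming phase $f(\xi)$ at $\gamma+2\pi$. The \emph{transition map} $f$ satisfies $f(\xi+2\pi)=f(\xi)+2\pi$ and is well defined up to translations in the source and the target. This is the Mather invariant, cf.~\cite{Y}.

\begin{prop}\label{prop:mather}
For all sufficiently small $\varepsilon\neq0$, the map $f$ is not a translation.
\end{prop}

\begin{proof}
We compute the first order term in $\varepsilon$, in the manner of Melnikov.

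\medskip\noindent\textbf{Step 1: The first variation.}
Start with $Y=y-\gamma(x)$, and make three changes of the form $Y\mapsto Y+h_k(x)\sin^kY$, $k=1,2,3$, with $h_k$ periodic and $h_k(0)=0$. The first removes the linear term of the equation, which is possible because the multiplier is $1$. The other two replace the coefficients of $Y^2$ and $Y^3$ by their averages. We obtain a global adapted coordinate $Y=y+\varepsilon h(x,y)+O(\varepsilon^2)$, analytic in $(x,y,\varepsilon)$, in which
\[
\frac{dY}{dx}=a_\varepsilon(Y)+\varepsilon r(x,Y,\varepsilon).
\]
Here $a_\varepsilon$ is the $x$-average of the right hand side, it is positive on $(0,2\pi)$, and $r$ vanishes to fourth order at $Y=0$ and $Y=2\pi$.

Let $A_\varepsilon(Y)=\int_\pi^Y dY/a_\varepsilon$ and $\xi=x-A_\varepsilon(Y)$. Then $d\xi/dY=-\varepsilon r/(a_\varepsilon(a_\varepsilon+\varepsilon r))$ is uniformly $O(\varepsilon)$. By dominated convergence,
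\[
\frac{f(\xi)-\xi}\varepsilon\longrightarrow \mathcal M(\xi):=-\int_0^{2\pi}\frac{r(\xi+A_0(y),y,0)}{a_0(y)^2}\,dy\qquad(\varepsilon\to0).
\]
It suffices to prove that $\mathcal M$ is not constant. Denoting by a hat the coefficient of $e^{ix}$, or of $e^{i\xi}$, at $\varepsilon=0$, we have $\widehat{\mathcal M}=-\int_0^{2\pi}\hat r\,a_0^{-2}e^{iA_0}dy$. Expanding the change of variable to first order gives
\[
\hat r=-\frac{3+5a_0}{2(5+3\cos y)}+i\hat h+a_0\hat h'-a_0'\hat h .
\]
(The derivative of $b$ contributes only to the average in $x$.) In the variable $\zeta=\tan\frac{y-\pi}2\in\R$ we have
\begin{equation}\label{eq:zeta}
\frac1{a_0}=\frac{1+4\zeta^2}5,\qquad e^{iA_0}=e^{8i\zeta/5}\Big(\frac{1-i\zeta}{1+i\zeta}\Big)^{3/5},
\end{equation}
and therefore
\begin{equation}\label{eq:form}
-\hat r\,a_0^{-2}e^{iA_0}dy=\frac2{25}(7+3\zeta^2)e^{iA_0}d\zeta-d\big(\hat h\,a_0^{-1}e^{iA_0}\big).
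\end{equation}

\medskip\noindent\textbf{Step 2: The integral does not vanish.}
As functions of $\zeta$, both $\hat r$ and $\hat h$ are holomorphic near $\R\cup\{\infty\}$, and $\hat r\,a_0^{-2}dy/d\zeta=O(\zeta^{-2})$ at infinity. For large $\zeta_0$ we may thus replace the real line by the path that comes down from $-\zeta_0+i\infty$ to $-\zeta_0$, follows the real axis to $\zeta_0$, and goes up to $\zeta_0+i\infty$. Along this path $e^{iA_0}$ decays exponentially, so the exact term in~\eqref{eq:form} integrates to zero. Collapsing the path onto the cut $\{iu:u\geq1\}$ gives
\[
\widehat{\mathcal M}=\frac4{25}\sin\frac{3\pi}5\int_1^\infty(7-3u^2)E(u)\,du,\qquad E(u)=e^{-8u/5}\Big(\frac{u+1}{u-1}\Big)^{3/5}.
\]
Since $((u^2-1)E)'=\frac15(2+10u-8u^2)E$, the last integral equals $\frac54\int_1^\infty(5-3u)E\,du$. The factor $(\frac{u+1}{u-1})^{3/5}$ is decreasing, so replacing it by its value $4^{3/5}$ at the zero of $5-3u$ can only decrease the integral. Finally,
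\[
\int_1^\infty(5-3u)e^{-8u/5}du=\frac5{64}e^{-8/5}>0 .
\]
Hence $\widehat{\mathcal M}>0$, and the proposition follows.
\end{proof}

We fix from now on a small rational $\varepsilon\ne0$. By~\eqref{eq:phi2} and~\eqref{eq:zeta}, in the unperturbed flow on $\Sigma$ we have $|d\phi_2/dy|\le\frac7{16}$ for $|y-\pi|\le1$. So we can assume that, for some $t_0\in(0,\frac12)$,
\begin{equation}\label{eq:strip}
\dot y>0\quad\text{and}\quad|d\phi_2/dy|<\tfrac12\qquad\text{along $X$ in }\{|y-\pi|\le1,\ 0\le t<t_0\}.
\end{equation}
We also assume that $|\gamma|,|\gamma'|<1/200$.

\section{An excursion near the parabolic orbit}\label{S:passage}

In this section we describe the orbits with small $t>0$. The symbols $\lesssim$ and $\asymp$ denote inequalities and comparisons up to positive constants that depend only on $X$.

We say that a map $G=(G_1,G_2):\R\times(-\infty,w_0]\to\R^2$ of the variables $(\xi,w)$ is \emph{tame} if $G-\mathrm{id}$ is $2\pi$-periodic in $\xi$, is bounded together with its first and second derivatives, and converges uniformly as $w\to-\infty$ to a function of $\xi$. By interpolation the convergence also holds for first derivatives, and the limit is $C^1$. A composition of tame maps is tame, after decreasing $w_0$.

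Let $q(s,t)$ be the point with coordinates $(x_0-s,-s,t)$, so that $\Phi_{-s}(p_n)=q(s,t_n)$.

\begin{prop}\label{prop:passage}
There is a transverse surface in $\{t>0\}$ bounded by $\gamma$, which we call the \emph{gate}, with coordinates $(\xi,w)\in\R\times(-\infty,w_0]$, and there is a function $\Theta(w)$ with $|\Theta'|\asymp e^{-w/4}$ and $|\Theta''|\lesssim e^{-w/4}$, such that:
\begin{enumerate}
\item The orbit of $(\xi,w)$ reaches the copy of the gate at $\gamma+2\pi$ at the point
\[
\big(G_1+\Theta(G_2),\,G_2\big),
\]
where $G=G(\xi,w)$ is tame. The function $\kappa(\xi)=\lim_{w\to-\infty}(G_2-w)$ takes both signs.
\item During this \emph{round} the orbit satisfies $0<t\lesssim e^{w/2}$. It crosses $\{y=\pi\}$ once, at $x=f_S(\xi)+o(1)$ as $w\to-\infty$, where $f_S(\xi)-\xi$ is continuous and $2\pi$-periodic.
\item There is a compact interval $I_0\subset(-\frac1{100},\frac1{100})$ with rational endpoints such that, for $s\in I_0$ and small $t>0$, the orbit of $q(s,t)$ stays close to $\gamma$, at height $\lesssim t^{1/2}$, until it reaches the gate at
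\[
\big(g_1+\Theta(\log t+g_2),\,\log t+g_2\big).
\]
The functions $g_i(\cdot,t)$ are bounded in $C^2(I_0)$ uniformly in $t$. As $t\to0$, $g_2$ converges in $C^1(I_0)$ to a function $\kappa_0$ whose derivative does not vanish.
\end{enumerate}
\end{prop}

\begin{proof}
We first find an almost conserved quantity, and then use it to integrate the passage near $\gamma$.

\medskip\noindent\textbf{Step 1: Normal form.}
Put $z=\int_0^tdx(X)\,dt$ and $H=\int_0^tdy(X)\,dt$. Since $\dot x>0$ near $\Sigma$, we can use $z$ as a coordinate in place of $t$. As $X$ is divergence-free and tangent to $\Sigma$,
\begin{equation}\label{eq:flux}
\iota_X(dx\wedge dy\wedge dt)=dy\wedge dz+dH\wedge dx .
\end{equation}
So the orbits solve Hamilton's equations $dy/dx=H_z$, $dz/dx=-H_y$, and $H$ is divisible by $z$.

Let $l(x)$ be the periodic solution of the variational equation of~\eqref{eq:F} along $\gamma$ with $l(0)=1$. Make the symplectic change $Y=(y-\gamma)/l$, $Z=lz$, and give weight $1$ to $Y$ and weight $2$ to $Z$. The new Hamiltonian is
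\[
Z\big(c_1(x)Y^2+c_2(x)Z\big)+\text{terms of weight at least $5$, divisible by $Z$}.
\]
For $\varepsilon=0$ we have $c_1=5/16$, and $c_2>0$ by Lemma~\ref{lem:modes}. So $c_1,c_2>0$, as $\varepsilon$ is small.

For $k=4,5,6,7$ in turn, we replace the part of weight $k$ by its average in $x$. This is done by the time-one map of a Hamiltonian of weight $k$, periodic in $x$ and divisible by $Z$, namely a primitive in $x$ of the oscillating part. Lower weights are unaffected, because the Poisson bracket of terms of weights $j\geq4$ and $k$ has weight $j+k-3>k$. Divisibility by $Z$ is preserved. After rescaling $Y$, $Z$ and the Hamiltonian by positive constants, we arrive at
\[
H=H_0(Y,Z)+H_1(x,Y,Z),\qquad H_0=Z\,(Y^2+Z+\text{terms of weight at least }3).
\]
Here $H_0$ is a polynomial, and $H_1$ is analytic, divisible by $Z$ and of weight at least $8$. The quotient $Z/t$ is smooth and positive, and $Y|_\Sigma$ is an adapted coordinate.

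\medskip\noindent\textbf{Step 2: The passage.}
Let $\rho=(Y^2+Z)^{1/2}$. In the region where $Z>0$ and $\rho$ is small, write $O_k$ for a function all of whose derivatives $\partial_x^i(Z\partial_Z)^j$, $i,j\geq0$, are $O(\rho^k)$. We have $H_0/Z\asymp\partial_ZH_0\asymp\rho^2$. Hence $w=\log H_0$ can replace $Z$ as a coordinate, and $\partial_w=\mu Z\partial_Z$ with $\mu=O_0$ and $\mu\asymp1$. In particular $\partial_w$ preserves the classes $O_k$. Moreover
\[
e^w\asymp Z\rho^2,\qquad \rho\asymp|Y|+e^{w/4}.
\]
We work in $\{|Y|\le Y_0,\ w\le w_0\}$, with $Y_0$ and $e^{w_0}$ small. Hamilton's equations give $dY/dx=\partial_ZH_0+O_6\asymp\rho^2$ and $dH_0/dx=Z\,O_7$. Taking $Y$ as the independent variable,
\[
\frac{dx}{dY}=V(Y,w)+r_1,\qquad\frac{dw}{dY}=r_2,\qquad V=\frac1{\partial_ZH_0},\quad r_1=O_2,\quad r_2=O_3 .
\]
Since $\partial_Z^2H_0=2+O_1$, the formula $\partial_wV=-\mu Z\,\partial^2_ZH_0/(\partial_ZH_0)^2$ shows that
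\begin{equation}\label{eq:V}
-\partial_wV\asymp e^w\rho^{-6},\qquad|\partial_w^jV|\lesssim e^w\rho^{-6}\quad(j=2,3).
\end{equation}

For $0\le\pm Y\le Y_0$ define $A^\pm(Y,w)=\int_{\pm Y_0}^YV\,dY$ and $\xi^\pm=x-A^\pm(Y,w)$. Integrating~\eqref{eq:V},
\[
|\partial_w^jA^\pm|\lesssim e^w\rho^{-5}\lesssim\rho^{-1}\qquad(j=1,2,3).
\]
The equations become
\begin{equation}\label{eq:slow}
\frac{d\xi^\pm}{dY}=r_1-r_2\,\partial_wA^\pm,\qquad\frac{dw}{dY}=r_2,
\end{equation}
with $r_1,r_2$ evaluated at $x=\xi^\pm+A^\pm(Y,w)$. The right hand sides are $O(\rho^2)$, and each derivative in $(\xi^\pm,w)$ costs at most a factor $\rho^{-1}$. So they are bounded together with their first and second derivatives.

For fixed $Y\ne0$, the functions $r_1,r_2,A^\pm$ extend smoothly to $Z=0$. Hence the right hand sides of~\eqref{eq:slow} converge as $w\to-\infty$, uniformly in $\xi^\pm$. By Gronwall's inequality and bounded convergence, the flow of~\eqref{eq:slow} between any two values of $Y$ in $[-Y_0,0]$, or in $[0,Y_0]$, is tame. The limiting equation for $\xi^\pm$ is the one on $\Sigma$ that defines the phases.

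The gate is $\{Y=0\}$, with coordinates $(\xi,w)=(\xi^+,w)$. On it
\[
\xi^+=\xi^-+\Theta(w),\qquad\Theta(w)=\int_{-Y_0}^{Y_0}V\,dY ,
\]
and~\eqref{eq:V} gives the stated bounds for $\Theta'$ and $\Theta''$.

\medskip\noindent\textbf{Step 3: A full round.}
By Lemma~\ref{lem:parabolic}, the orbits on $\Sigma$ go in bounded time from $\{Y=Y_0\}$ near $\gamma$ to $\{Y=-Y_0\}$ near $\gamma+2\pi$. The corresponding map of the flow of $X$ is smooth up to $Z=0$ and preserves $\{Z=0\}$. It therefore has the form $(\xi,w)\mapsto(F_1(\xi,e^w),w+F_2(\xi,e^w))$ with $F_1,F_2$ smooth, and it is tame. Let $G$ be the composition of the outgoing flow of~\eqref{eq:slow}, this map, and the incoming flow of~\eqref{eq:slow}. Then $G$ is tame, the round is given by the formula in (1), and $G_1$ converges to the transition map $f$. Stopping at $\{y=\pi\}$, and using $Z^2\lesssim e^w$ and~\eqref{eq:strip}, we obtain (2).

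The round preserves the flux form~\eqref{eq:flux}. On the gate this is a constant multiple of
\[
dH\wedge dx=(1+o(1))\,e^w\,dw\wedge d\xi^\pm ,
\]
because there $\partial_ZH_0\asymp Z$ and $\partial_ZH_1=O(Z^3)$. Thus $e^{G_2-w}\det DG\to1$, and in the limit $e^\kappa f'=1$. The function $f'$ has mean $1$, and it is not constant by Proposition~\ref{prop:mather}. So $\kappa=-\log f'$ takes both signs.

\medskip\noindent\textbf{Step 4: The initial points.}
The line $s\mapsto q(s,0)$ crosses $\gamma$ transversally at some $s_*$ with $|s_*|<1/200$. For $s$ slightly larger than $s_*$ it lies in $\{-Y_0<Y<0\}$. Take $s$ in a compact interval of such values. The passage from $q(s,t)$ to a suitable fixed level $Y=-Y_1<0$ is smooth up to $t=0$, and the passage from there to $Y=0$ is tame. This gives the formula in (3), the $C^2$ bounds, and the $C^1$ convergence of $g_2$ to a function $\kappa_0(s)$.

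The initial value of $w$ is $\log t+2\log\rho+O(1)$, and $w$ changes by a bounded amount before reaching the gate. Hence $\kappa_0(s)\to-\infty$ as $s\downarrow s_*$. So $\kappa_0'\neq0$ on some interval $I_0$ as close to $s_*$ as we wish.
\end{proof}

\section{Symbolic dynamics of one particle}\label{S:symbolic}

\subsection{Computability}
We use the standard notions of computable analysis~\cite{W}: a real number or a function is computable if an algorithm approximates it to any requested precision. Integrals, solutions of ordinary differential equations, nondegenerate zeros and local inverses of computable analytic maps are computable. Hence $b(\varepsilon)$, $\gamma$ and $X$ are computable. So are the coordinates $(\xi,w)$ and the return map of Proposition~\ref{prop:passage}, which were obtained by finitely many such operations. A strict inequality between computable functions on a compact interval can be verified in finite time whenever it holds. The finitely many constants chosen in the proofs can be taken rational and are built into the algorithms.

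\subsection{Cylinders}
We now fix the initial height $t$ and study how the orbit of $q(s,t)$ depends on $s$. The next result says that we can choose the next symbol of its itinerary, and also whether it moves towards or away from $\Sigma$, inside any parameter interval that is not too short.

\begin{prop}\label{prop:cyl}
After shrinking $I_0$, there are constants $C\geq1$, $\delta\in(0,1)$ and $\ell_*$ with the following property. For each small $t>0$ there is a tree of compact intervals, called \emph{cylinders}, with root $I_0$ of generation $0$, and each cylinder $J$ has a \emph{depth} $\ell(J)\in\R$, such that:
\begin{enumerate}
\item $\big|\log|I_0|\big|\le C$ and $|\ell(I_0)+\frac14\log t|\le C$.
\item Let $J$ be a cylinder of generation $j$ with $\ell(J)\geq\ell_*$, and let $\sigma\in\{-1,1\}$ and $\omega\in\{0,1\}$. Every interval $I\subset J$ with $|I|\geq e^{C-\ell(J)}|J|$ contains a child $J'$ of $J$ with
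\begin{equation}\label{eq:child}
\big|\log|J'|-\log|J|+\ell(J)\big|\le C,\qquad\delta\le\sigma\big(\ell(J')-\ell(J)\big)\le C .
\end{equation}
For all $s\in J'$ the orbit of $q(s,t)$ completes $j+1$ rounds in $\{0<t<t_0\}$, and its $(j+1)$-th crossing of $S$ satisfies
\begin{equation}\label{eq:symbol}
|\phi_2-\tfrac\pi2-\omega\pi|<1\pmod{2\pi}.
\end{equation}
\item For rational $t$, such a child and its depth can be computed from $t,J,I,\sigma,\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\kappa$ is $C^1$ and takes both signs, there are $\delta\in(0,1)$ and compact intervals $K_1,K_{-1}$ of length less than $1$, with rational endpoints, such that
\[
\kappa'\ne0\quad\text{and}\quad-\sigma\kappa\geq8\delta\qquad\text{on }K_\sigma .
\]
We shrink these intervals and $I_0$ so that the oscillations of $\kappa$ on $K_\sigma$ and of $\kappa_0$ on $I_0$ are at most $\delta$, and that of $f_S$ on $K_\sigma$ is at most $1/10$.

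For $j\geq1$ let $(\xi_j(s),w_j(s))$ be the $j$-th visit of the orbit of $q(s,t)$ to a gate, and put $\xi_0=s$. The depth of a cylinder of generation $j$ is the value of $-w_{j+1}/4$ at its midpoint. If this is at least $\ell_*$, its children of type $\sigma$ are the subintervals that $\xi_{j+1}$ maps diffeomorphically onto a translate $K_\sigma+2\pi k$, $k\in\Z$. Item (1) is clear.

\medskip\noindent\textbf{Step 1: Expansion.}
Let $J$ be a cylinder of generation $j$ and depth $\ell$, and use $\xi_j$ as a coordinate on it. We claim that, if $\ell_*$ is large and $t$ is small, the oscillation of $w_{j+1}$ on $J$ is at most $2\delta$ and
\begin{equation}\label{eq:exp}
\Big|\frac{dw_{j+1}}{d\xi_j}\Big|\asymp1,\qquad\Big|\frac{d^2w_{j+1}}{d\xi_j^2}\Big|\lesssim1,\qquad
\Big|\frac{d\xi_{j+1}}{d\xi_j}\Big|\asymp e^\ell,\qquad\Big|\frac{d^2\xi_{j+1}}{d\xi_j^2}\Big|\lesssim e^\ell .
\end{equation}
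For $j=0$ this follows from Proposition~\ref{prop:passage}(3) and the bounds for $\Theta$.

For $j\geq1$, the estimates~\eqref{eq:exp} for the parent of $J$ show that on $J$ we have $w_j=g(\xi_j)$, with $|g'|,|g''|\lesssim e^{-\ell_*}$ and $g\le-4\ell_*+2$. Thus $|g'|$ and $|g''|$ are as small as we wish. Now $w_{j+1}=G_2(\xi_j,g(\xi_j))$, where $G_2-w$ is $C^1$-close to $\kappa$ and has bounded second derivatives. This yields the oscillation bound and the first two estimates, with constants that depend only on $G$ and $K_{\pm1}$. The other two follow by differentiating $\xi_{j+1}=G_1(\xi_j,g(\xi_j))+\Theta(w_{j+1})$. As the constants do not depend on $j$, one choice of $\ell_*$ closes the induction.

\medskip\noindent\textbf{Step 2: Distortion.}
By~\eqref{eq:exp}, each function $\log|d\xi_{i+1}/d\xi_i|$, $0\le i\le j$, is Lipschitz in $\xi_i$ with a uniform constant. Each of these derivatives has modulus at least $2$, so $|\xi_i(J)|\lesssim2^{i-j}$. Summing over $i$, we see that $\log|d\xi_j/ds|$ has uniformly bounded oscillation on $J$. The length of $\xi_j(J)$ takes at most three values, so $|d\xi_j/ds|\asymp1/|J|$, and therefore
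\[
|d\xi_{j+1}/ds|\asymp e^{\ell}/|J|\qquad\text{on }J .
\]

\medskip\noindent\textbf{Step 3: Choice of the child.}
If $C$ is large, the interior of $\xi_{j+1}(I)$ contains eight consecutive translates of $K_\sigma$. Their preimages are children of $J$, and they satisfy the first inequality in~\eqref{eq:child}. They also satisfy the second one, because $w_{j+2}=w_{j+1}+\kappa(\xi_{j+1})+o(1)$ and $w_{j+1}$ oscillates by at most $2\delta$ on $J$.

By~\eqref{eq:phi2} and Proposition~\ref{prop:passage}(2), on each of these children the value of $\phi_2$ at the $(j+1)$-th crossing of $S$ lies within $1/10$ of a constant. From one child to the next this constant changes by $\pi/2$ on $\T^3$ and by $\pi/4$ on $\Sph^3$. Since $\pi/4+1/10<1$, one of them satisfies~\eqref{eq:symbol}. The bound on the height follows from Proposition~\ref{prop:passage} if $\ell_*$ is large.

Finally, $\xi_{j+1}$ is computable and strictly monotone on $J$, so the children have computable endpoints and depths. We search for a child of type $\sigma$ that lies in the interior of $I$ and satisfies~\eqref{eq:symbol}. These are strict inequalities, so the search terminates.
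\end{proof}

\section{One parameter for infinitely many particles}\label{S:schedule}

Think of $-\log|J|$ as the time at which a cylinder $J$ is chosen. Proposition~\ref{prop:cyl} says that a particle of depth $\ell$ needs attention for a bounded time, once every $\ell$ units or so, and that we can slowly change $\ell$. The goal of this section is to draw up a timetable in which no two particles need attention together, and to make the particles keep to it.

\subsection{Keeping to a timetable}
Fix a positive integer $m$ such that $\theta:=(\log 2)/(4m)\le\delta/4$. Let $P_n=m\,(n^2)!$. By Proposition~\ref{prop:cyl}(1), for the height $t=t_n$ we have
\begin{equation}\label{eq:start}
|\ell(I_0)-\theta(P_n-1)|\le C+1 .
\end{equation}
A \emph{timetable} for the particle $n$ is a sequence of integers $(\tau_j)_{j\geq0}$ whose increments $\pi_j=\tau_{j+1}-\tau_j$ satisfy
\[
\tau_0=0,\qquad\pi_0=P_n-1,\qquad\pi_j\geq P_n/2,\qquad|\pi_{j+1}-\pi_j|\le2 .
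\]
Given a chain of cylinders $I_0=J_0\supset J_1\supset\cdots$ for the height $t_n$, we measure its errors by
\[
e_j=-\log|J_j|-\theta\tau_j,\qquad v_j=\ell(J_j)-\theta\pi_j .
\]

\begin{lemma}\label{lem:feedback}
There are constants $\eta,D>0$, independent of $n$ and of the timetable, with the following property. Suppose that each $J_{j+1}$ satisfies~\eqref{eq:child} with a sign $\sigma_j$ such that $\sigma_j(v_j+\eta e_j)<1$. Then $|e_j|,|v_j|\le D$ for all $j$.
\end{lemma}

Notice that such a sign always exists and can be computed.

\begin{proof}
Put $B=2C+2$, $\eta=\delta/(4B+4C)$ and $u_j=v_j+\eta e_j$. By~\eqref{eq:child},
\[
e_{j+1}=e_j+v_j+d_j,\qquad v_{j+1}=v_j+k_j-\theta(\pi_{j+1}-\pi_j),
\]
where $|d_j|\le C$ and $\delta\le\sigma_jk_j\le C$. We prove by induction that $|u_j|\le B$ and $\eta|e_j|\le B+C$, which imply $|v_j|\le2B+C$. For $j=0$ this follows from~\eqref{eq:start}.

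Since $e_{j+1}=(1-\eta)e_j+u_j+d_j$, the second bound passes from $j$ to $j+1$. Moreover,
\[
|u_{j+1}-u_j-k_j|\le\eta(2B+2C)+2\theta\le\delta ,
\]
so $\sigma_ju_j\le\sigma_ju_{j+1}<1+C+\delta$. Hence $|u_{j+1}|\le B$. The lemma follows with $D=(B+C)/\eta$.
\end{proof}

\subsection{Timetables without collisions}
The natural timetables $\tau_j\approx jP_n$ collide, so each particle must be moved to a free arithmetic progression. On the way it has to jump over the appointments of the other particles. Long gaps between quadratic residues make this possible.

\begin{lemma}\label{lem:schedule}
For every positive integer $W$ there are $n_0$ and a computable family of timetables $(\tau_{n,j})_{j\geq0}$, $n\geq n_0$, such that any two of the numbers $\tau_{n,j}$ with $j\geq1$ and distinct indices $(n,j)$ differ by at least $W$.
\end{lemma}

\begin{proof}
If $Q$ is a product of $k$ distinct odd primes, the residues $\pm j^2$ form a fraction at most $2(2/3)^k$ of $\Z/Q\Z$. For $k$ large there is therefore a residue $r$ at distance at least $W$ from all of them. Taking $0<r<Q$, we have in particular $W\le r\le Q-W$.

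Let $N_n=2^nQ$. For all large $n$, the number $4N_n^2$ divides $P_n$, and $P_{n+1}\geq5N_nP_n$. Writing $N=N_n$, we define $\tau_{n,j}=jP_n-c_j$, where
\[
c_j=\begin{cases}
j^2,&0\le j\le N,\\
2N^2-(2N-j)^2,&N\le j\le2N,\\
2N^2-(j-2N),&2N\le j\le2N+r,\\
2N^2-r,&j\geq2N+r.
\end{cases}
\]
The second differences of $c_j$ are at most $2$ in modulus, and its first differences are less than $2N\le P_n/2$. So this is a timetable, and its terms are at least $W$ apart.

Call $\tau_{n,j}$ \emph{early} if $1\le j<2N+r$ and \emph{late} if $j\geq 2N+r$. The early terms of the particle $n$ lie in $[P_n-1,3N_nP_n]$, so early terms of different particles are at least $W$ apart. A late term has the form $r+2N_n^2\cdot(\text{odd})$. Late terms of different particles are congruent modulo $Q$, and they are distinct because $\tau_{n,j}-r$ has $2$-adic valuation $2n+1$. So they are at least $Q\geq W$ apart.

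It remains to compare an early term $\tau_{n,j}$ with the late terms of other particles, which are all congruent to $r$ modulo $Q$. If $j\le2N$, then $\tau_{n,j}\equiv\pm j^2\pmod Q$, and we are done by the choice of $r$. Otherwise $\tau_{n,j}=i+2N_n^2\cdot(\text{odd})$ with $0<i<r$. The next integer congruent to $r$ has the form $r+2N_n^2\cdot(\text{odd})$, so it is not a late term of another particle. All other integers congruent to $r$ are at distance at least $Q-r\geq W$.
\end{proof}

\section{Turing completeness of fluid flows}\label{S:main}

\subsection{Programming the Beltrami field}
We can now prescribe all the itineraries at once. Recall that $X$ is the field~\eqref{eq:X}, with $\varepsilon$ and $b(\varepsilon)$ as in Section~\ref{S:torus}, and that the points $p_n$ are given by~\eqref{eq:pn}.

\begin{theorem}\label{thm:program}
Let $M$ be the flat $\T^3$ or the round $\Sph^3$. There is $n_0$ with the following property. For every array $(\omega_{n,j})_{n\geq n_0,\,j\geq1}$ of zeros and ones there is a real number $s$, computable from the array, such that for all $n\geq n_0$ the trajectory of $(\Phi_s)_*X$ through $p_n$ has itinerary $(\omega_{n,j})_{j\geq1}$. This trajectory intersects $U$ if and only if $\omega_{n,j}=1$ for some $j$.
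\end{theorem}

\begin{proof}
Take an integer $W$ with $\theta W\geq3D+C$ and apply Lemma~\ref{lem:schedule}. Increase $n_0$ so that, for $n\geq n_0$, Proposition~\ref{prop:cyl} applies to $t_n$, and $P_n/2\geq W$ and $\theta P_n/2\geq\ell_*+D$. Since $\tau_{n,j}\geq jP_n/2$, we can effectively list the numbers $\tau_{n,j}$, $j\geq1$, in increasing order.

Going through this list, we choose cylinders $J_{n,j}$ in the tree of height $t_n$, each contained in all those chosen before. We set $J_{n,0}=I_0$ and always select the signs as in Lemma~\ref{lem:feedback}. Suppose that the next number is $\tau=\tau_{n,j+1}$. Let $I$ be the last cylinder chosen and $\tau'\le\tau-W$ its time; at the first step, $I=I_0$ and $\tau'=0$. The cylinder $J=J_{n,j}$ has already been chosen, and it contains $I$. Lemma~\ref{lem:feedback} gives $\ell(J)\geq\ell_*$ and
\[
-\log|I|\le\theta\tau'+D\le\theta\tau-2D-C\le-\log|J|+\ell(J)-C .
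\]
So Proposition~\ref{prop:cyl}(2) provides a child $J_{n,j+1}\subset I$ of $J$ with the required sign and with the symbol $\omega_{n,j+1}$.

These intervals are nested and their lengths tend to zero, so they have a unique common point $s$. Every step is effective, hence $s$ is computable from the array.

For each $n\geq n_0$, the orbit of $X$ through $q(s,t_n)=\Phi_{-s}(p_n)$ stays in $\{0<t<t_0\}$ and makes infinitely many rounds. Its $j$-th crossing of $S$ satisfies~\eqref{eq:symbol} with $\omega=\omega_{n,j}$. By~\eqref{eq:strip}, it passes once per round through the strip $\{|y-\pi|\le1\}$, and during the $j$-th passage $|\phi_2-\frac\pi2-\omega_{n,j}\pi|<\frac32$. The trajectory of $(\Phi_s)_*X$ through $p_n$ is the image of this orbit under $\Phi_s$, which changes $y$ and $\phi_2$ by less than $1/100$. Since $\frac32+\frac1{100}<\frac\pi2$, the sign of $\sin\phi_2$ is $(-1)^{\omega_{n,j}}$ throughout its $j$-th passage through $\{|y-\pi|<\frac12\}$. This proves both claims.
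\end{proof}

The following theorem is the main result of this work. Its first item is the conclusion of the main theorem of~\cite{CMPP}, now for the canonical metrics. As in~\cite{CMP2,CMP3}, input tapes have finitely many non-blank symbols.

\begin{theorem}\label{thm:main}
On the round $\Sph^3$ and on the flat $\T^3$ there is a steady Euler flow $u$ with computable coefficients, satisfying $\curl u=8u$ and $\curl u=3u$ respectively, that is Turing complete in the following sense.
\begin{enumerate}
\item Given a Turing machine $T$, an input tape and a finite string $(a^*_{-k},\dots,a^*_k)$, one can compute a rational point $p$ whose trajectory intersects the fixed open set $U$ if and only if $T$ halts with the symbols $a^*_{-k},\dots,a^*_k$ in the positions $-k,\dots,k$ of the output.
\item Given $T$ and an input tape, one can compute a rational point whose itinerary lists, in a fixed binary code, the successive configurations of $T$.
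\end{enumerate}
All these points belong to the sequence~\eqref{eq:pn}, and they are found without running $T$.
\end{theorem}

\begin{proof}
Number effectively the triples in (1) by the even integers $n\geq n_0$ and the pairs in (2) by the odd ones. For even $n$, let $\omega_{n,j}=1$ if the machine halts within $j$ steps with the given output symbols, and $\omega_{n,j}=0$ otherwise. For odd $n$, let $(\omega_{n,j})_j$ be the concatenation of self-delimiting codes of the successive configurations, a halting configuration being repeated forever. This array is computable. Theorem~\ref{thm:program} gives a computable $s$, and we take $u=(\Phi_s)_*X$.
\end{proof}

\begin{Remark}
For a computable field, the set of rational points whose trajectory intersects $U$ is recursively enumerable. For $u$ it is many-one complete among such sets, so the reachability problem is as hard as it can be. Lifting the flow from $\T^3$ gives a bounded, periodic Turing complete Beltrami field in Euclidean space, with the lift of $U$ as target.
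\end{Remark}

\begin{Remark}
It is important that the flows are eigenfields. With an arbitrary smooth function at our disposal, item (1) alone can be met in a degenerate way. Every shear flow $h(t)\partial_\alpha$ on $\T^3$ is a steady Euler flow. Let $h$ have a bump at $t=2^{-n}$ if the $n$-th machine halts, smaller the later it halts. Then $h$ can be made smooth and computable, and the particle at that height moves exactly when the machine halts. This device is not available for analytic fields, and a shear flow has no nontrivial itineraries.
\end{Remark}

\begin{Remark}
Neither $X$, the points $p_n$, nor the sets $S$ and $U$ depend on the array. All the dependence is in the number $s$, whose digits are produced by running the machines for longer and longer. Since $s$ is computable, the undecidability is not imported from the coefficients: it persists when $u$ is known to any precision. On the other hand, the construction is not robust, and it gives no information about a value of $s$ fixed in advance. We do not know whether there is a Turing complete eigenfield with rational coefficients and rational initial points.
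\end{Remark}

\subsection{Final remark: the Navier--Stokes equations}
With viscosity $\nu>0$ and the Hodge Laplacian, the viscous term acts on $u$ as multiplication by $-\nu\lambda^2$. Hence $u$ is also a steady solution of the Navier--Stokes equations on the round $\Sph^3$ or the flat $\T^3$, driven by the force $\nu\lambda^2u$. A single time-independent force with three modes thus serves for all machines and all inputs. Without a force, the solution with initial datum $u$ decays exponentially and each particle covers only a finite part of its stream line, as observed in~\cite{CMPP}. Our construction therefore does not settle the question raised there about unforced viscous flows.

\end{document}
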